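\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Ore}{Ore}

\title[Linnell division rings for special and $3$-manifold groups]{A short construction of Linnell division rings for virtually compact special groups and $3$-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a torsion-free group which is virtually compact special or is the fundamental group of a $3$-manifold. We give a short proof that every crossed product of $G$ with a division ring has a unique Linnell division ring. This recovers the embedding theorem of Fisher and S\'anchez-Peralta and strengthens its $3$-manifold part. Both families are reduced to bi-orderable groups by passing to kernels of virtually solvable quotients, which are allowed to have torsion. The proof uses no profinite cohomology, no factorisation property, and no amalgams of rings.
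\end{abstract}

\maketitle

\section{Introduction}

Kaplansky's Zero Divisor Conjecture predicted that the group algebra of a torsion-free group over a field is a domain. Recent preprints give counterexamples in every positive characteristic \cite{OpenAI,Ivanov}, but for many natural classes of groups the conjecture is true, and the group algebra even embeds in a division ring. The first results of this kind are due to Mal'cev and Neumann, who treated bi-orderable groups \cite{Malcev,Neumann}. Over $\mathbb C$, such embeddings are supplied by the Strong Atiyah Conjecture. Among the torsion-free groups known to satisfy it are
\begin{enumerate}
    \item the groups in Linnell's class $\mathcal C$ \cite{Linnell}, which contains all $3$-manifold groups by work of Friedl--L\"uck and Kielak--Linton \cite{FL,KL};
    \item the virtually compact special groups, by work of Schreve \cite{Schreve}.
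\end{enumerate}

Fisher and S\'anchez-Peralta \cite[Theorem 1.3]{FSP} constructed embeddings for virtually compact special groups and compact $3$-manifold groups in any characteristic, and in fact for any crossed product $k*G$ with a division ring $k$. Our aim is to give a simpler proof of their theorem. Suppose that $\cD$ is a division ring which contains $k*G$ and is generated by it, and write $\cD_L$ for the division subring generated by $k*L$, where $L \leqslant G$. Then $\cD$ is a \emph{Linnell division ring} for $k*G$ if
\begin{enumerate}
    \item[(L)] for every $L \leqslant G$, elements of $G$ lying in distinct right cosets of $L$ are left-linearly independent over $\cD_L$.
\end{enumerate}
Let $\cL$ denote the class of groups $G$ such that every crossed product $k*G$, over every division ring $k$, has a Linnell division ring which is unique up to $k*G$-isomorphism.

\begin{thm}\label{thm:main}
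    A torsion-free group $G$ belongs to $\cL$ if it is
    \begin{enumerate}[label=(\arabic*)]
        \item (Corollary \ref{cor:special}) virtually compact special, or
        \item (Theorem \ref{thm:3mfld}) the fundamental group of a $3$-manifold.
    \end{enumerate}
    In particular, every crossed product $k*G$ embeds in a division ring, and the embedding is Hughes-free if $G$ is locally indicable.
\end{thm}

Part (1) is the statement proved in \cite{FSP}. Part (2) is stronger than the statement there: the manifold need not be compact, and the embedding is always Linnell. For closed graph manifolds, the Linnell property was left open in \cite[Section 5]{FSP}.

Both parts rest on one principle (Theorem \ref{thm:ext}): if $G/N$ is virtually solvable and the preimages of its finite subgroups lie in $\cL$, then $G$ lies in $\cL$. The point is that $G/N$ may have torsion, provided that we understand these preimages. For a virtually compact special group, we find $N$ such that all of them embed in a right-angled Artin group, and so are bi-orderable. This takes one induction on Bass--Serre trees and a Borsuk--Ulam argument. For a $3$-manifold group, we choose $N$ of cohomological dimension at most two. The preimages are then locally virtually free-by-solvable, and the principle applies a second time, now with free preimages.

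\subsection*{Comparison with earlier proofs}

In \cite{FSP}, the virtually compact special case is deduced from the existence of a torsion-free elementary amenable quotient. That quotient comes from Serre's goodness, Schreve's factorisation property, and a theorem on finite extensions developed in \cite{LS,Schreve,FST}. The $3$-manifold case uses the same tools together with a case analysis of the JSJ decomposition, a theory of graphs of rings based on Cohn's semifirs, and a separate treatment of non-orientable manifolds. Both cases also use theorems of Gr\"ater \cite{Grater} and Jaikin-Zapirain \cite{Jaikin} on Hughes-free division rings. The recent treatment of virtually free-by-cyclic $3$-manifold groups in \cite[Section 3]{SP} again goes through goodness and the factorisation property, and combination theorems for Hughes-free embeddings are studied further in \cite{FGSP}.

None of these results is used here. From ring theory we need the Mal'cev--Neumann construction, Hughes's uniqueness theorem, and the Kropholler--Linnell--Moody theorem. From geometry we need the virtual retractions of Haglund and Wise, and virtual fibring and virtual positivity of the first Betti number for $3$-manifolds. Some of these inputs are deep, but the proof in \cite{FSP} relies on all of them as well.

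Several of the ideas are borrowed. Theorem \ref{thm:ext} is an algebraic form of Linnell's induction \cite{Linnell} (see also \cite{Schick}), and its verification of (L) and of uniqueness follows \cite[Section 2.3]{FSP}. The two conditions in Definition \ref{def:deep} are modelled on the factorisation property and on goodness. Inducting on right-angled Artin groups and then passing to virtual retracts is the strategy of \cite{Schreve}; compare \cite{Lorensen,MZ}. The chain argument in Proposition \ref{prop:BU} is a classical way to prove the Borsuk--Ulam theorem (see \cite{Walker}). Section \ref{sec:3mfld} follows the outline of the proof that $3$-manifold groups lie in $\mathcal C$ \cite{FL,KL}. Our contribution is to obtain everything needed about special groups from a single elementary property, and to bring both families under the same extension principle.

\subsection*{Organisation of the paper}

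Section \ref{sec:prelims} fixes terminology and states the background results. Section \ref{sec:closure} proves the closure properties of $\cL$, and contains all of the ring theory. Sections \ref{sec:special} and \ref{sec:3mfld}, which are independent of each other, treat virtually compact special groups and $3$-manifold groups respectively.

\section{Preliminaries}\label{sec:prelims}

Rings are unital, manifolds are connected, and homology has coefficients in $\Z$.

\subsection{Special groups}

A group is \emph{compact special} if it is the fundamental group of a compact special cube complex. A \emph{virtual retract} of a group $A$ is a retract of a finite index subgroup of $A$. We abbreviate ``finitely generated right-angled Artin group'' to RAAG. The following is all that we need to know about cube complexes.

\begin{thm}[Haglund--Wise \cite{HW}]\label{thm:HW}
    Every virtually compact special group has a finite index subgroup which is isomorphic to a virtual retract of a RAAG.
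\end{thm}

A finite index subgroup of a virtual retract is again a virtual retract (restrict the retraction to its preimage), so the subgroup in Theorem \ref{thm:HW} can be taken to be normal. RAAGs have finite cohomological dimension. RAAGs and free groups are residually torsion-free nilpotent \cite{DK}, so all of their subgroups are bi-orderable.

\subsection{Ore domains}

A \emph{crossed product} $R*G$ is a $G$-graded ring $\bigoplus_{g\in G} Ru_g$ with identity component $R$, in which each $u_g$ is a unit. We view $g \in G$ as an element of $R*G$ via $u_g$.

We write $\Ore(S)$ for the division ring of left fractions of a left Ore domain $S$. If $S$ is contained in a division ring, then the division subring it generates is $\Ore(S)$. Any finitely many elements of $\Ore(S)$ have a common left denominator. The next result is a consequence of Moody's induction theorem; see \cite[Lemma 2.5]{LS} for this formulation.

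\begin{thm}[Kropholler--Linnell--Moody \cite{KLM}]\label{thm:KLM}
    Let $\cE$ be a division ring and let $\cE*\Gamma$ be a crossed product, where $\Gamma$ is virtually solvable. If $\cE*F$ is a domain for every finite subgroup $F \leqslant \Gamma$, then $\cE*\Gamma$ is a left Ore domain.
\end{thm}

\subsection{Hughes-free and Linnell division rings}

Condition (L) says that the sum $\sum_{Lg \in L\backslash G} \cD_L u_g$ is direct for all $L \leqslant G$. Note that if $\cD$ is Linnell for $k*G$ and $K \leqslant G$, then $\cD_K$ is Linnell for $k*K$. Note also that a ring homomorphism from $\cD_K$ is determined by its restriction to $k*K$.

Suppose that $G$ is locally indicable. A division ring $\cD$ containing and generated by $k*G$ is \emph{Hughes-free} if, whenever $K \leqslant G$ is finitely generated and $K/L = \langle tL \rangle$ is an infinite cyclic quotient, the powers of $t$ are left-linearly independent over $\cD_L$. This is a special case of (L), so Linnell division rings for locally indicable groups are Hughes-free.

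\begin{thm}[Hughes \cite{Hughes}]\label{thm:Hughes}
    If $G$ is locally indicable, then any two Hughes-free division rings for $k*G$ are $k*G$-isomorphic.
\end{thm}

\subsection{Open subgroups}

We call a subgroup of $G$ \emph{open} if it contains a term of the derived series of some finite index subgroup of $G$. The following facts are immediate from the definition and will be used freely.
\begin{enumerate}
    \item Every open subgroup contains an open normal subgroup. A normal subgroup $N$ is open if and only if $G/N$ is virtually solvable.
    \item Finite intersections, commutator subgroups, and preimages under homomorphisms of open subgroups are open.
    \item If $H$ has finite index in $G$, then a subgroup of $H$ is open in $H$ if and only if it is open in $G$.
\end{enumerate}

\section{Closure properties}\label{sec:closure}

We show that $\cL$ contains the bi-orderable groups and is closed under two operations. In each proof we fix a crossed product $k*G$.

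\begin{lem}\label{lem:ordered}
    Bi-orderable groups belong to $\cL$.
\end{lem}

\begin{proof}
    Fix a bi-ordering of $G$. The series $\sum \lambda_g u_g$ with $\lambda_g \in k$ and well-ordered support form a division ring \cite{Malcev,Neumann}. Let $\cD$ be the division subring generated by $k*G$. The series supported on a subgroup $L$ form a division subring, so the elements of $\cD_L u_g$ are supported on $Lg$. This proves (L). Uniqueness follows from Theorem \ref{thm:Hughes}, as bi-orderable groups are locally indicable.
\end{proof}

\begin{lem}\label{lem:local}
    If every finitely generated subgroup of $G$ belongs to $\cL$, then so does $G$.
\end{lem}

\begin{proof}
    For $K \leqslant G$ finitely generated, let $\cE(K)$ be the Linnell division ring for $k*K$. If $K \leqslant K'$, then $\cE(K')_K$ is Linnell for $k*K$, so there is a unique $k*K$-embedding $\cE(K) \to \cE(K')$. Let $\cD$ be the direct limit. For $L \leqslant G$ we have $\cD_L = \bigcup_K \cE(K)_{L \cap K}$. Hence a linear relation violating (L) in $\cD$ would violate (L) in some $\cE(K)$, and so $\cD$ is Linnell. Any Linnell division ring $\cD'$ for $k*G$ is the directed union of the subrings $\cD'_K \cong \cE(K)$, and is therefore $k*G$-isomorphic to $\cD$.
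\end{proof}

\begin{thm}\label{thm:ext}
    Let $N$ be an open normal subgroup of $G$. Suppose that $K \in \cL$ whenever $N \leqslant K \leqslant G$ and $K/N$ is finite. Then $G \in \cL$.
\end{thm}

\begin{proof}
    Let $\cE$ be the Linnell division ring for $k*N$. Conjugation by $u_g$ is an automorphism of $k*N$ which sends $ku_n$ to $ku_{gng\inv}$, so composing it with the inclusion into $\cE$ gives another Linnell embedding. By uniqueness, this automorphism extends to $\cE$. Since automorphisms of $\cE$ are determined on $k*N$, the extensions satisfy the identities defining the crossed product $k*G = (k*N)*[G/N]$. We can therefore form
    \[
        S = \cE*[G/N] = \bigoplus_{Ng \in G/N} \cE u_g \ \supseteq \ k*G.
    \]
    We claim that
    \begin{equation}\label{eq:contains}
        \text{if $N \leqslant K \leqslant G$, then every Linnell division ring for $k*K$ contains $\cE*[K/N]$}
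    \end{equation}
    as a $k*K$-subring. Indeed, let $\cD'$ be such a division ring. By uniqueness, there is a $k*N$-isomorphism $\cE \to \cD'_N$. It commutes with conjugation by $u_g$ for $g \in K$, because it does so on $k*N$. Hence it extends to a homomorphism $\cE*[K/N] \to \cD'$, which is injective by (L).

    By \eqref{eq:contains} and the hypothesis, $\cE*F$ is a domain for every finite $F \leqslant G/N$. So $S$ is a left Ore domain by Theorem \ref{thm:KLM}. The division ring $\cD = \Ore(S)$ is generated by $k*G$. By \eqref{eq:contains} with $K = G$, every Linnell division ring for $k*G$ is $k*G$-isomorphic to $\cD$.

    It remains to check (L). Let $L \leqslant G$ and put $P = L \cap N$. The subring $R = \sum_{l \in L} \cE_P u_l$ of $S$ is a crossed product $\cE_P*[L/P]$ and a domain. By Theorem \ref{thm:KLM} it is a left Ore domain, so $\cD_L = \Ore(R)$. After clearing denominators, it is enough to show that the sum $\sum_{Lg \in L \backslash G} Ru_g$ is direct. This follows if the finer sum $\sum_{Pg \in P \backslash G} \cE_P u_g$ is direct. Terms in different cosets of $N$ lie in different homogeneous components of $S$. For the terms in a single coset $Ng$, multiply on the right by $u_g\inv$ and apply (L) to the subgroup $P \leqslant N$ in $\cE$.
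\end{proof}

\begin{cor}\label{cor:free}
    A torsion-free group with a free open subgroup belongs to $\cL$.
\end{cor}

\begin{proof}
    Let $N$ be a free open normal subgroup. A torsion-free group containing $N$ with finite index is free, by the theorem of Stallings and Swan \cite{Stallings,Swan}. Now apply Lemma \ref{lem:ordered} and Theorem \ref{thm:ext}.
\end{proof}

\section{Division rings for virtually compact special groups}\label{sec:special}

Let $G$ be torsion-free, and let $H$ be a finite index normal subgroup which is a virtual retract of a RAAG. We will find a virtually solvable quotient of $G$ in which every torsion element has its preimage inside $H$. The following property of $H$ is what makes this possible.

\begin{defn}\label{def:deep}
    Let $V \leqslant U$ be subgroups of a group $H$. We say that $V$ is \emph{deep} in $U$ (relative to $H$) if
    \begin{enumerate}[label=(D\arabic*)]
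        \item\label{D1} every element of $H$ with a positive power in $V$ belongs to $U$;
        \item\label{D2} the inclusion induces the zero map $H_n(V) \to H_n(U)$ for all $n \geqslant 1$.
    \end{enumerate}
    The group $H$ has \emph{property} (D) if for every open $U \leqslant H$ there is an open $V \leqslant H$ which is deep in $U$.
\end{defn}

Deepness is preserved when $V$ is made smaller or $U$ is made larger. In particular, we may always take $U$ and $V$ to be normal.

\begin{prop}\label{prop:RAAG}
    Every virtual retract of a RAAG has property \textup{(D)}.
\end{prop}

\begin{proof}
    We first treat a RAAG $A$, by induction on the number of standard generators. The trivial group has property (D). Otherwise, choose a standard generator $t$. Let $B$ be generated by the other standard generators, and let $C \leqslant B$ be generated by those which commute with $t$. Both are RAAGs on fewer generators, and there are retractions $\rho_B \colon A \to B$ and $\rho_C \colon A \to C$. Moreover, $A$ is the HNN extension $\langle B, t \mid [t,C] = 1\rangle$. So $A$ acts on a tree $T$ whose vertex and edge stabilisers are the conjugates of $B$ and of $C$ respectively.

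    Let $U_0$ be open and normal in $A$. We define open normal subgroups $U_1$ and $U_2$ in turn, as follows. Given $U_j$, and for $P \in \{B,C\}$, induction provides an open normal subgroup $V_P$ of $P$ which is deep in $U_j \cap P$ relative to $P$. Put
    \[
        U_{j+1} = U_j \cap \rho_B\inv(V_B) \cap \rho_C\inv(V_C).
    \]
    Then $U_{j+1} \cap P \leqslant V_P$, so $U_{j+1} \cap P$ is deep in $U_j \cap P$ relative to $P$. We show that the open subgroup $V = [U_2,U_2]$ is deep in $U_0$.

    To prove \ref{D1}, let $g \in A$ have a positive power in $V$, and put $K = \langle g \rangle U_2$. Then $K/U_2$ is finite cyclic. An element of $K$ fixing a vertex of $T$ is conjugate in $A$ to some $b \in B$. A positive power of $b$ lies in $U_2 \cap B$, so $b \in U_1$. Hence the normal subgroup $K_0$ of $K$ generated by its vertex stabilisers lies in $U_1$. The quotient $K/K_0$ is free, being the fundamental group of the graph $K \backslash T$ \cite[I.5.4]{Serre}. Its abelianisation is thus torsion-free. Since a positive power of $g$ lies in $[K,K]$, we get $g \in K_0[K,K] \leqslant U_1U_2 \leqslant U_0$.

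    Condition \ref{D2} holds for $n = 1$ because $V \leqslant [U_0,U_0]$. For $n \geqslant 2$, the action of $U_j$ on $T$ gives an exact sequence \cite[VII.9]{Brown}
    \[
        \bigoplus_{v} H_n\big((U_j)_v\big) \longrightarrow H_n(U_j) \longrightarrow \bigoplus_{e} H_{n-1}\big((U_j)_e\big),
    \]
    where $v$ and $e$ run over representatives of the $U_j$-orbits of vertices and edges. The sequence is natural with respect to the inclusions $U_{j+1} \leqslant U_j$. On stabilisers, these inclusions are conjugates of $U_{j+1} \cap P \leqslant U_j \cap P$, so they induce zero on both outer terms. Therefore the image in $H_n(U_1)$ of a class in $H_n(U_2)$ vanishes in the right-hand term. It then comes from the left-hand term, and so it dies in $H_n(U_0)$. As $V \leqslant U_2$, this proves \ref{D2}. Hence $A$ has property (D).

    Finally, let $\rho \colon A_0 \to H$ be a retraction, where $A_0$ has finite index in $A$, and let $U$ be open in $H$. Then $U' = \rho\inv(U)$ is open in $A$. Choose an open $V' \leqslant A$ which is deep in $U'$, and put $V = V' \cap H$, which is open in $H$. Condition \ref{D1} for $V \leqslant U$ holds because $U' \cap H = U$. Condition \ref{D2} holds because the inclusion of $V$ in $U$ is the composite $V \hookrightarrow V' \hookrightarrow U' \xrightarrow{\rho} U$.
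\end{proof}

Property (D) controls roots taken inside $H$. The next proposition controls roots in a torsion-free finite extension of $H$.

\begin{prop}\label{prop:BU}
    Let $G$ be torsion-free and let $H$ be a finite index normal subgroup with property \textup{(D)} and $\cd(H) < \infty$. Then $G$ has an open normal subgroup $N$ such that every element of $G$ with a positive power in $N$ belongs to $H$.
\end{prop}

\begin{proof}
    By Serre's theorem, $\cd(G) < \infty$, so there is a contractible free $G$-CW complex $X$ of some finite dimension $d$ \cite[VIII.3.1 and VIII.7.1]{Brown}. Open subgroups of $H$ are open in $G$, so property (D) gives open normal subgroups of $G$
    \[
        H = N_0 \geqslant N_1 \geqslant \cdots \geqslant N_{d+2} = N,
    \]
    each deep in the preceding one relative to $H$. The group $G$ acts on the classifying spaces $X_j = N_j \backslash X$. The projections $X_{j+1} \to X_j$ are equivariant, and they vanish on reduced homology by \ref{D2}.

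    Suppose that $g \in G$ has a positive power in $N$, and let $m$ be its order modulo $H$. We must show that $m = 1$. By \ref{D1} we have $g^m \in N_{d+1}$, so $g^m$ acts trivially on $X_0, \dots, X_{d+1}$. Put
    \[
        \alpha_n = \begin{cases} g - 1 & \text{if $n$ is odd,} \\ 1 + g + \cdots + g^{m-1} & \text{if $n$ is even.} \end{cases}
    \]
    Then $\alpha_{n+1}\alpha_n = g^m - 1$ annihilates the cellular chains of these spaces.

    Let $c_0$ be a vertex of $X_{d+1}$, so that $\alpha_1c_0$ is a reduced cycle. Suppose that $n \leqslant d$ and that we have $c_n \in C_n(X_{d+1-n})$ such that $\alpha_{n+1}c_n$ is a reduced cycle. The image of this cycle in $X_{d-n}$ is a boundary, say $\partial c_{n+1}$. Then $\alpha_{n+2}c_{n+1}$ is a cycle, since $\alpha_{n+2}\alpha_{n+1}$ acts as zero, and we can continue. Projecting everything to $X_0$, we obtain chains $c_n \in C_n(X_0)$ such that $c_0$ is a vertex and
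    \[
        \partial c_{n+1} = \alpha_{n+1}c_n \qquad (0 \leqslant n \leqslant d).
    \]
    Moreover, $c_{d+1} = 0$ because $X_0$ has dimension $d$.

    The group $\langle gH \rangle \cong \Z/m$ permutes the cells of $X_0$ freely. So $C_n(X_0)$ is a free $\Z[\Z/m]$-module, and on it the kernel of $\alpha_{n+1}$ equals the image of $\alpha_n$. By downward induction we now find $b_n \in C_n(X_0)$ with
    \[
        c_n = \partial b_{n+1} + \alpha_n b_n \qquad (0 \leqslant n \leqslant d+1).
    \]
    Start with $b_{d+2} = 0$ and $b_{d+1} = 0$. If the equation holds for $n+1$, then
    \[
        \alpha_{n+1}(c_n - \partial b_{n+1}) = \partial(c_{n+1} - \alpha_{n+1}b_{n+1}) = \partial\partial b_{n+2} = 0,
    \]
    so $b_n$ exists. Applying the augmentation $\varepsilon \colon C_0(X_0) \to \Z$ to the equation for $n = 0$ gives $1 = m\,\varepsilon(b_0)$. Thus $m = 1$.
\end{proof}

\begin{cor}\label{cor:special}
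    Every torsion-free virtually compact special group $G$ belongs to $\cL$.
\end{cor}

\begin{proof}
    By Theorem \ref{thm:HW}, $G$ has a finite index normal subgroup $H$ which is a virtual retract of a RAAG. Then $H$ is bi-orderable, has finite cohomological dimension, and has property (D) by Proposition \ref{prop:RAAG}. Let $N$ be given by Proposition \ref{prop:BU}. If $N \leqslant K \leqslant G$ and $K/N$ is finite, then $K \leqslant H$, so $K \in \cL$ by Lemma \ref{lem:ordered}. Theorem \ref{thm:ext} now shows that $G \in \cL$.
\end{proof}

\section{Division rings for \texorpdfstring{$3$}{3}-manifold groups}\label{sec:3mfld}

In this section we prove the second part of Theorem \ref{thm:main}.

\begin{thm}\label{thm:3mfld}
    If $G$ is the fundamental group of a $3$-manifold and $G$ is torsion-free, then $G \in \cL$.
\end{thm}

We use three standard results on $3$-manifolds, all of which are surveyed in \cite{AFW}.
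\begin{enumerate}[label=(M\arabic*)]
    \item\label{M1} A finitely generated torsion-free fundamental group of an orientable $3$-manifold splits as $F * \pi_1(M_1) * \cdots * \pi_1(M_r)$. Here $F$ is free, and each $M_i$ is a compact, orientable, irreducible, aspherical $3$-manifold with non-trivial fundamental group and incompressible (possibly empty) boundary. This combines Scott's Core Theorem with the Prime Decomposition, Loop and Sphere Theorems; see \cite[Section 2]{KL}.
    \item\label{M2} A compact, orientable, irreducible $3$-manifold whose boundary is a non-empty union of tori has a finite cover which fibres over the circle \cite{Agol08,WY,Wise,PW}.
    \item\label{M3} A closed, orientable, aspherical $3$-manifold has a finite cover with positive first Betti number \cite{Agol13,Luecke}.
\end{enumerate}

We also need an observation about free products.

\begin{lem}\label{lem:Kurosh}
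    Let $G = F * G_1 * \cdots * G_r$ with $F$ free, and let $U_i$ be open and normal in $G_i$. Then $G$ has an open subgroup which is a free product of a free group and copies of the groups $U_i$.
\end{lem}

\begin{proof}
    Apply the Kurosh Subgroup Theorem to the kernel of the map $G \to \prod_i G_i/U_i$ which kills $F$ and is the quotient map on each $G_i$.
\end{proof}

The next lemma is a weak form of \cite[Theorem 1.1]{KL}. We include a proof, using a variant of the drilled doubling construction of Kielak and Linton.

\begin{lem}\label{lem:cd2}
    Let $P$ be a finitely generated fundamental group of an orientable $3$-manifold. If $\cd(P) \leqslant 2$, then $P$ has a free open subgroup.
\end{lem}

\begin{proof}
    The group $P$ is torsion-free, so it splits as in \ref{M1}. No $M_i$ is closed, as $\cd(P) \leqslant 2$. By Lemma \ref{lem:Kurosh}, it suffices to find a free open subgroup of $\pi_1(M)$ for each $M = M_i$.

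    Since $M$ is irreducible and is not a ball, its boundary components have positive genus. Let $\Sigma$ be obtained from $\partial M$ by deleting an open annular neighbourhood of a non-separating simple closed curve. Let $M' = M \cup_\Sigma M$ be the double of $M$ along $\Sigma$. It is compact and orientable, and its boundary is a torus. It is irreducible, being a union of irreducible manifolds along an incompressible surface. By \ref{M2}, a finite cover of $M'$ fibres over the circle. The fibre has non-empty boundary, so its fundamental group is a free open subgroup of $\pi_1(M')$. Folding the double retracts $M'$ onto $M$, so $\pi_1(M)$ is a subgroup of $\pi_1(M')$. It therefore has a free open subgroup too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3mfld}]
    Subgroups of $3$-manifold groups are $3$-manifold groups, so by Lemma \ref{lem:local} we may assume that $G$ is finitely generated. Let $G^+$ be the orientation-preserving subgroup, which has index at most two, and split it as in \ref{M1}.

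    If $M_i$ has boundary, put $U_i = \pi_1(M_i)$. If $M_i$ is closed, then by \ref{M3} its fundamental group has a finite index normal subgroup with infinite abelianisation. Let $U_i$ be the commutator subgroup of this subgroup; it is open, normal, and of infinite index in $\pi_1(M_i)$. In both cases, $U_i$ is the fundamental group of an aspherical $3$-manifold which is not closed, so $\cd(U_i) \leqslant 2$. By Lemma \ref{lem:Kurosh}, $G^+$ has an open subgroup of cohomological dimension at most two. Hence $G$ has an open normal subgroup $N \leqslant G^+$ with $\cd(N) \leqslant 2$.

    Suppose that $N \leqslant K \leqslant G$ with $K/N$ finite, and let $P \leqslant K$ be finitely generated. Then $P \cap N$ has finite index in $P$, so it is finitely generated and Lemma \ref{lem:cd2} applies to it. Thus $P \cap N$, and hence $P$, has a free open subgroup. By Corollary \ref{cor:free}, $P \in \cL$. By Lemma \ref{lem:local}, $K \in \cL$. By Theorem \ref{thm:ext}, $G \in \cL$.
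\end{proof}

\begin{thebibliography}{FGSP26}

\bibitem[AFW15]{AFW} M.~Aschenbrenner, S.~Friedl, and H.~Wilton, \emph{3-manifold groups}, EMS Series of Lectures in Mathematics, European Mathematical Society, 2015.

\bibitem[Ago08]{Agol08} I.~Agol, \emph{Criteria for virtual fibering}, J. Topol. \textbf{1} (2008), 269--284.

\bibitem[Ago13]{Agol13} I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves, and J.~Manning, Doc. Math. \textbf{18} (2013), 1045--1087.

\bibitem[Bro82]{Brown} K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[DK92]{DK} G.~Duchamp and D.~Krob, \emph{The lower central series of the free partially commutative group}, Semigroup Forum \textbf{45} (1992), 385--394.

\bibitem[FGSP26]{FGSP} S.~P. Fisher, G.~Gardam, and P.~S\'anchez-Peralta, \emph{Stable finiteness and combination theorems for Hughes-free embeddings}, arXiv:2611.34571.

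\bibitem[FL19]{FL} S.~Friedl and W.~L\"uck, \emph{$L^2$-Euler characteristics and the Thurston norm}, Proc. Lond. Math. Soc. (3) \textbf{118} (2019), 857--900.

\bibitem[FSP23]{FSP} S.~P. Fisher and P.~S\'anchez-Peralta, \emph{Division rings for group algebras of virtually compact special groups and $3$-manifold groups}, arXiv:2303.08165.

\bibitem[FST17]{FST} S.~Friedl, K.~Schreve, and S.~Tillmann, \emph{Thurston norm via Fox calculus}, Geom. Topol. \textbf{21} (2017), 3759--3784.

\bibitem[Gr\"a20]{Grater} J.~Gr\"ater, \emph{Free division rings of fractions of crossed products of groups with Conradian left-orders}, Forum Math. \textbf{32} (2020), 739--772.

\bibitem[Hug70]{Hughes} I.~Hughes, \emph{Division rings of fractions for group rings}, Comm. Pure Appl. Math. \textbf{23} (1970), 181--188.

\bibitem[HW08]{HW} F.~Haglund and D.~T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. \textbf{17} (2008), 1551--1620.

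\bibitem[Iva26]{Ivanov} S.~V. Ivanov, \emph{Zero divisors in group algebras of torsion-free groups in odd characteristic}, arXiv:2610.17662.

\bibitem[JZ21]{Jaikin} A.~Jaikin-Zapirain, \emph{The universality of Hughes-free division rings}, Selecta Math. (N.S.) \textbf{27} (2021), Paper No.~74.

\bibitem[KL23]{KL} D.~Kielak and M.~Linton, \emph{Group rings of three-manifold groups}, arXiv:2303.15907.

\bibitem[KLM88]{KLM} P.~H. Kropholler, P.~A. Linnell, and J.~A. Moody, \emph{Applications of a new $K$-theoretic theorem to soluble group rings}, Proc. Amer. Math. Soc. \textbf{104} (1988), 675--684.

\bibitem[Lin93]{Linnell} P.~A. Linnell, \emph{Division rings and group von Neumann algebras}, Forum Math. \textbf{5} (1993), 561--576.

\bibitem[Lor08]{Lorensen} K.~Lorensen, \emph{Groups with the same cohomology as their pro-$p$ completions}, arXiv:0809.3046.

\bibitem[LS07]{LS} P.~Linnell and T.~Schick, \emph{Finite group extensions and the Atiyah conjecture}, J. Amer. Math. Soc. \textbf{20} (2007), 1003--1051.

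\bibitem[Lue88]{Luecke} J.~Luecke, \emph{Finite covers of $3$-manifolds containing essential tori}, Trans. Amer. Math. Soc. \textbf{310} (1988), 381--391.

\bibitem[Mal48]{Malcev} A.~I. Mal'cev, \emph{On the embedding of group algebras in division algebras}, Dokl. Akad. Nauk SSSR \textbf{60} (1948), 1499--1501.

\bibitem[MZ15]{MZ} A.~Minasyan and P.~Zalesskii, \emph{Virtually compact special hyperbolic groups are conjugacy separable}, arXiv:1504.00613.

\bibitem[Neu49]{Neumann} B.~H. Neumann, \emph{On ordered division rings}, Trans. Amer. Math. Soc. \textbf{66} (1949), 202--252.

\bibitem[Ope26]{OpenAI} OpenAI, \emph{A torsion-free group algebra with zero divisors}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem[PW18]{PW} P.~Przytycki and D.~T. Wise, \emph{Mixed $3$-manifolds are virtually special}, J. Amer. Math. Soc. \textbf{31} (2018), 319--347.

\bibitem[Sch00]{Schick} T.~Schick, \emph{Integrality of $L^2$-Betti numbers}, Math. Ann. \textbf{317} (2000), 727--750; erratum, \textbf{322} (2002), 421--422.

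\bibitem[Sch14]{Schreve} K.~Schreve, \emph{The strong Atiyah conjecture for virtually cocompact special groups}, Math. Ann. \textbf{359} (2014), 629--636.

\bibitem[Ser80]{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[SP26]{SP} P.~S\'anchez-Peralta, \emph{Simon's knot genus problem and Lewin $3$-manifold groups}, arXiv:2603.26580.

\bibitem[Sta68]{Stallings} J.~R. Stallings, \emph{On torsion-free groups with infinitely many ends}, Ann. of Math. (2) \textbf{88} (1968), 312--334.

\bibitem[Swa69]{Swan} R.~G. Swan, \emph{Groups of cohomological dimension one}, J. Algebra \textbf{12} (1969), 585--610.

\bibitem[Wal83]{Walker} J.~W. Walker, \emph{A homology version of the Borsuk--Ulam theorem}, Amer. Math. Monthly \textbf{90} (1983), 466--468.

\bibitem[Wis21]{Wise} D.~T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Annals of Mathematics Studies 209, Princeton University Press, 2021.

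\bibitem[WY97]{WY} S.~Wang and F.~Yu, \emph{Graph manifolds with non-empty boundary are covered by surface bundles}, Math. Proc. Cambridge Philos. Soc. \textbf{122} (1997), 447--455.

\end{thebibliography}

\end{document}
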